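\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Dual Brown representability for complexes of projectives]
{A short proof of Brown representability for the dual of the homotopy category of projective modules}
\author{Claude}
\date{Autonomous unpublished manuscript}


\newcommand{\la}{\longrightarrow}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ho}{H}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ModR}{\hbox{\rm Mod-}R}
\newcommand{\ProjR}{\hbox{\rm Proj-}R}
\newcommand{\Ab}{\mathcal{A}b}
\newcommand{\opp}{^{o}}
\newcommand{\Htp}[1]{\mathbf{K}({#1})}

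\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
We give a short proof of Modoi's theorem that, over any ring, product preserving homological
functors on the homotopy category of projective modules are representable. The point is that this
category is a coreflective subcategory of a compactly generated one.
\end{abstract}

\maketitle

\section{Introduction and the main result}

The subject of this note is Brown representability for covariant functors. For compactly generated
triangulated categories it is a classical theorem of Neeman \cite{ND}. The homotopy category of
projective modules over a ring need not be compactly generated \cite{NKF}, but Modoi proved in
\cite{MKP} that the conclusion holds for it nevertheless, and in \cite{MC} he turned his argument
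into a general criterion. Both proofs take place in the homotopy category of flat modules. They
combine the deconstructibility criterion of \cite{MD} with Neeman's cogenerators \cite{NKP}, and so
they rest on test--complexes, tensor phantom maps and the structure theory of \cite{NKF}.

We show that all this can be avoided. The finitely presented modules are compact in the homotopy
category of all modules, so the localizing subcategory they generate is compactly generated. This
subcategory contains the complexes of projectives, the inclusion has a right adjoint, and
representability descends along that adjoint. Apart from basic facts on triangulated categories, the
only result we quote is the classical theorem for compactly generated categories.

The compactly generated category in question is a model of the pure derived category, whose compact
generation is due to Krause \cite{KA}. The lemmas below are known in substance, and we indicate
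their origin as we go. Our contribution is the reduction itself, which we have not found in the
literature. In \cite[Corollary 2.2]{MC} the deduction runs the other way, from projective to
pure--projective modules.

Throughout, $R$ is an associative ring with one, modules are right $R$--modules, and differentials
raise the degree. We write $\K=\Htp\ModR$ for the homotopy category of complexes of modules and $[1]$
for its suspension, and we view a module as a complex concentrated in degree $0$. Coproducts in $\K$
are formed degreewise, and a degreewise split short exact sequence of complexes gives a triangle.
By $\CP=\Htp\ProjR$ we mean the subcategory of objects of $\K$ isomorphic to a complex of projective
modules. Triangulated subcategories are full and closed under isomorphisms; they are
\emph{localizing} if they are also closed under coproducts.

Let $\T$ be a triangulated category and let $\Ab$ be the category of abelian groups. One says that
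$\T$ \emph{satisfies Brown representability} if it has coproducts and each cohomological functor
$\T\opp\to\Ab$ taking coproducts to products has the form $\T(-,X)$. Thus $\T\opp$ satisfies Brown
representability if $\T$ has products and each product preserving homological functor $\T\to\Ab$ has
the form $\T(X,-)$.

The result to be proved is \cite[Theorem 1]{MKP}:

\begin{thm}\label{main}
Brown representability holds for $\Htp\ProjR\opp$, for every ring $R$.
\end{thm}

\section{The proof}

We begin with the classical ingredient. For a class $\C$ of objects in a triangulated category $\T$,
let $\C^\perp$ consist of those $Y$ with $\T(C,Y)=0$ for all $C\in\C$. If $\T$ has coproducts, an
object $C$ is \emph{compact} when $\T(C,-)$ preserves them. The category $\T$ is \emph{compactly
generated} when $\C^\perp=0$ for some set $\C$ of compact objects closed under $[\pm1]$.

\begin{lem}[{\cite[Theorem 3.1]{NG}, \cite[Theorem 8.6.1]{N}}]\label{classical}
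If $\T$ is compactly generated, then both $\T$ and $\T\opp$ satisfy Brown representability.
\end{lem}

A triangulated subcategory $\CL\subseteq\T$ is \emph{coreflective} if the inclusion has a right
adjoint $q$. Such an adjoint is a triangulated functor \cite[Lemma 5.3.6]{N}, it vanishes on
$\CL^\perp$, and its restriction to $\CL$ is isomorphic to the identity. By the long exact Hom
sequence, $\CL$ is coreflective exactly when each $X\in\T$ lies in a triangle
\begin{equation}\label{tri}
L\la X\la Y\la L[1]\qquad\hbox{with }L\in\CL\hbox{ and }Y\in\CL^\perp,
\end{equation}
and then $L\cong qX$. We shall twice use the following observation:
\begin{equation}\label{obs}
\hbox{if the map $X\to Y$ in \eqref{tri} is zero, then $X\in\CL$.}
\end{equation}
Indeed, in that case $1_Y$ factors through $L[1]\in\CL$, so $Y=0$.

The next lemma is formal; its analogue for deconstructibility is \cite[Proposition 2.4]{MC}.

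\begin{lem}\label{descent}
Let $\CL$ be a coreflective subcategory of $\T$. If $\T\opp$ satisfies Brown representability, then
so does $\CL\opp$.
\end{lem}

\begin{proof}
The right adjoint $q$ preserves products. In particular $\CL$ has products, obtained by applying $q$
to those of $\T$. If $F:\CL\to\Ab$ is homological and preserves products, then the same is true of
$Fq$, so $Fq\cong\T(X,-)$ for some $X\in\T$. In the triangle \eqref{tri} for this $X$ we have
$\T(X,Y)\cong F(qY)=0$. Hence $X\in\CL$ by \eqref{obs}, and restriction to $\CL$ gives
$F\cong\CL(X,-)$.
\end{proof}

Let $\U$ be the smallest localizing subcategory of $\K$ containing the finitely presented modules.
By induction on the length, it contains all bounded complexes of finitely presented modules.
Moreover, \emph{$\U$ is compactly generated}. To see this, note that the finitely presented modules
$M$ form a set up to isomorphism, and that they are compact because $\K(M,X)=\Ho^0\Hom_R(M,X)$. An
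object of $\U$ which is right orthogonal to all the $M[n]$ is right orthogonal to the whole of $\U$,
hence is zero.

It remains to show that $\CP$ is a coreflective subcategory of $\U$. Let $\G$ be a set of
representatives, up to isomorphism of complexes, of the bounded below complexes of finitely generated
free modules. Orthogonals are now taken in $\K$. The following two lemmas are consequences of
Neeman's work \cite{NKF}, but they have direct proofs. The first uses a familiar way of filtering a
complex of free modules (compare \cite{G}), and the second is the small object argument.

\begin{lem}\label{perp}
$\G^\perp=\CP^\perp$.
\end{lem}

\begin{proof}
Let $Y\in\G^\perp$ and let $f:P\to Y$ be a chain map, where $P$ is a complex of projectives. We must
show that $f$ is null--homotopic. After adding to $P$ a complex with zero differential, we may assume
that every $P^n$ is free. Fix a basis of each $P^n$, and call a subcomplex \emph{based} if it is
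spanned by basis elements. By Zorn's lemma there is a pair $(Q,s)$, maximal with respect to
extension, in which $Q$ is a based subcomplex and $s$ is a null--homotopy of $f|_Q$.

Suppose $Q\neq P$, and extend $s$ by zero on the other basis elements. The chain map $f-ds-sd$
vanishes on $Q$, so it induces $g:P/Q\to Y$. Take one basis element of $P/Q$, then the finitely many
basis elements occurring in its differential, then those occurring in their differentials, and so on.
They span a nonzero subcomplex $Q'/Q$ isomorphic to a member of $\G$, with $Q'$ based. Hence
$g|_{Q'/Q}$ has a null--homotopy $t$. If $\pi:Q'\to Q'/Q$ is the projection, then $s+t\pi$ is a
null--homotopy of $f|_{Q'}$ which extends the given one on $Q$. This contradicts maximality. Thus
$\G^\perp\subseteq\CP^\perp$, and the other inclusion is clear.
\end{proof}

\begin{lem}\label{corefl}
$\CP$ is coreflective in $\K$.
\end{lem}

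\begin{proof}
Given a complex $X$, define an ascending chain of complexes $X_\alpha$, $\alpha\leq\omega_1$, as
follows. Put $X_0=X$ and take unions at limit ordinals. Let $X_{\alpha+1}$ be the mapping cone of the
evaluation map $\bigoplus G\to X_\alpha$, where the sum runs over all chain maps $G\to X_\alpha$ with
$G\in\G$. Set $Y=X_{\omega_1}$. Each $Y^n$ is the direct sum of $X^n$ and the free modules adjoined
along the way, so there is a triangle
\[(Y/X)[-1]\la X\la Y\la Y/X\]
whose first term is in $\CP$. A complex $G\in\G$ has only countably many basis elements. Therefore
any chain map $G\to Y$ lands in some $X_\alpha$ with $\alpha<\omega_1$, and it is null--homotopic in
$X_{\alpha+1}$. So $Y\in\G^\perp=\CP^\perp$, and we have a triangle as in \eqref{tri}.
\end{proof}

The last lemma is implicit in \cite[Section 4]{KA}; see also \cite{E}. The truncations in its proof
appear in \cite{FH}, where they are credited to a referee.

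\begin{lem}\label{inside}
$\CP\subseteq\U$.
\end{lem}

\begin{proof}
First let $G\in\G$. For $n\geq0$ consider the complex
\[G_n=\bigl(\cdots\to G^{n-1}\stackrel{d^{n-1}}\la G^n\la\Coker d^{n-1}\to0\to\cdots\bigr),\]
with the cokernel in degree $n+1$. It is a bounded complex of finitely presented modules, so it
belongs to $\U$. There is a chain map $G_n\to G_{n+1}$ which is the identity in degrees $\leq n$ and
is induced by $d^n$ in degree $n+1$. The direct limit of this sequence is $G$, so we have an exact
sequence of complexes
\[0\la\bigoplus_{n\geq0}G_n\xrightarrow{\,1-\mathrm{shift}\,}\bigoplus_{n\geq0}G_n\la G\la0.\]
It splits in each degree, since $G$ has free entries. Hence $G\in\U$.

Now let $P\in\CP$. By Lemma \ref{classical}, the restriction of $\K(-,X)$ to $\U$ is representable
for every $X\in\K$; that is, $\U$ is coreflective in $\K$. So there is a triangle
$U\to P\to Y\to U[1]$ with $U\in\U$ and $Y\in\U^\perp\subseteq\G^\perp=\CP^\perp$. The map $P\to Y$
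is therefore zero, and $P\in\U$ by \eqref{obs}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{inside}, $\CP$ is a subcategory of $\U$. It is coreflective there, since the right
adjoint from Lemma \ref{corefl} can be restricted to $\U$. As $\U$ is compactly generated, $\U\opp$
satisfies Brown representability by Lemma \ref{classical}. By Lemma \ref{descent}, so does $\CP\opp$.
\end{proof}

\begin{rem}
The proof applies unchanged to a ring with several objects, which is the generality of
\cite[Theorem 2.1]{MC}. A free module is then a direct sum of representable functors.
\end{rem}

\begin{rem}
The covariant half of Lemma \ref{classical} follows quickly from the contravariant half, so the whole
argument needs only ordinary Brown representability for compactly generated categories. For
completeness we recall a standard proof (compare \cite{KB} and \cite{OPS}).

Let $\C$ be a set of compact generators of $\T$ closed under $[\pm1]$, and write
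$A^+=\Hom_\Z(A,\Q/\Z)$. The contravariant half provides products in $\T$, and objects $S_C$ with
$\T(-,S_C)\cong\T(C,-)^+$ for $C\in\C$. Let $F:\T\to\Ab$ be homological and product preserving. Put
$X_1=\prod_{C\in\C}S_C^{F(S_C)}$ and let $x_1\in F(X_1)$ be the tautological element. Given
$x_n\in F(X_n)$, form a triangle $X_{n+1}\to X_n\to\prod S_C\to X_{n+1}[1]$ whose second map has as
components all $f:X_n\to S_C$ with $F(f)(x_n)=0$, and lift $x_n$ to $x_{n+1}\in F(X_{n+1})$. Let $X$
be the homotopy limit of the $X_n$. The family $(x_n)$ lifts to some $x\in F(X)$, which defines
$\theta:\T(X,-)\to F$.

Fix $C\in\C$, put $A_n=\T(C,X_n)$, and let $B_n$ be the image of $A_{n+1}\to A_n$. By construction,
the map $A_n^+\cong\T(X_n,S_C)\to F(S_C)$ defined by $x_n$ is surjective, with kernel
$\Ker(A_n^+\to A_{n+1}^+)$. So it induces isomorphisms $B_n^+\cong F(S_C)$, compatible as $n$ varies.
Since $(-)^+$ is exact and faithful, every $B_{n+1}\to B_n$ is an isomorphism. Hence
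$\varprojlim A_n\cong B_1$ and $\varprojlim^1A_n=0$. This holds for all $C\in\C$, so the Milnor
sequence gives $\T(C,X)\cong B_1$. Dualizing, we see that $\theta$ is invertible at each $S_C$. It is
then invertible on the smallest triangulated subcategory $\V$ which contains the $S_C$ and is closed
under products, and $X\in\V$. Finally, apply the construction to $F=\T(Y,-)$ for any $Y\in\T$. Then
$x:Y\to X$ is inverted by every $\T(C,-)^+$, hence is an isomorphism. So $\V=\T$, as required.
\end{rem}

We close with the usual consequence for adjoints, also noted in \cite{MKP}.

\begin{cor}
Let $\T$ be a triangulated category with small hom--sets. Every product preserving triangulated
functor $\Phi:\Htp\ProjR\to\T$ has a left adjoint.
\end{cor}

\begin{proof}
For each $T\in\T$ the functor $\T(T,\Phi(-))$ is representable, by Theorem \ref{main}.
\end{proof}

\end{document}
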